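\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{BSW process of the evaporating charged black hole without extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study collisions of particles that fall from rest at infinity into an evaporating charged black hole, keeping the full time dependence of their energies. We prove that the center of mass energy is unbounded whenever the horizon radius $r_H$ shrinks to zero, for any evaporation law and without extremality. For the Bonnor--Vaidya metric, under explicit conditions on the charges, its supremum on the horizon is exactly $2m\sqrt{1+L_*^2/r_H^2}$, where $L_*$ is the critical specific angular momentum of the \emph{initial} black hole. This formula does not contain the evaporation rate, so the instantaneous Reissner--Nordstr\"om value is not recovered however slow the evaporation is.
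\end{abstract}

\section{Introduction}

Ba\~nados, Silk and West (BSW) showed that two particles falling from rest at infinity can collide near an extremal Kerr black hole with arbitrarily high center of mass (CM) energy \cite{BSW}. For a Schwarzschild black hole, two such particles of mass $m$ give at most $2\sqrt5\,m$ \cite{Baushev,BSW}.

Zaslavskii found the analogous process for the extremal Reissner--Nordstr\"om (RN) black hole \cite{Zas}; see also \cite{PZV}. If a stationary black hole is not extremal, a potential barrier stops the critical particle. The known scenarios then use multiple scattering \cite{GP,HK}, a particle that starts close to the horizon \cite{HNS}, or an external force \cite{Zas2}.

The evaporating charged black hole was considered by Wang, He and Fu \cite{WHF}, who assumed slow evaporation and treated the particle energy as a constant. They concluded that the CM energy near the horizon is that of the RN black hole. They also argued that $M=|Q|$ is not necessary, although a direct collision of their critical particle still needs a double zero of the metric function. Unbounded CM energies have been found in other time-dependent backgrounds, where one particle comes from the center of a cloud collapsing to a naked singularity \cite{PJM,Ver}. Related work on Vaidya-type metrics treats the Penrose process and the energy change along an orbit \cite{Ver2,Buf}, and the evolution of photon spheres and circular orbits \cite{MCS,SP,SZ}. To our knowledge, the largest CM energy available to particles from infinity has not been determined for an evaporating black hole.

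In this paper we use the exact equations of motion. We show that evaporation by itself produces a BSW process, in the general metric of \cite{WHF} and with no double zero. We then obtain the exact supremum for a class of Bonnor--Vaidya black holes. In the simplest case, the Vaidya metric with any smooth nonincreasing mass $M(v)$ and initial mass $M_0$, the result on the apparent horizon is
\begin{equation}
\sup E_{CM}=2m\sqrt{1+\frac{4M_0^2}{M(v)^2}} .
\label{vaidya}
\end{equation}
It starts from $2\sqrt5\,m$ and diverges as $M\to0$.

Section 2 establishes the properties of the orbits. Section 3 derives the lower and upper bounds on the CM energy, and section 4 classifies the particles. Section 5 summarizes the results and their limits. We set $G$ and the speed of light to one.

\section{General particle motion}

We take the line element and electromagnetic potential
\begin{gather}
ds^2=-e^{2\psi}f\,dv^2+2e^{\psi}dv\,dr+r^2(d\theta^2+\sin^2\theta\,d\phi^2),
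\label{metric}\\
f=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad A=-\Phi\,dv .\nonumber
\end{gather}
Here $\psi,M,Q,\Phi$ are smooth functions of $r>0$ and $v<v_e$, with $0<v_e\le\infty$. A dot means $\partial_v$ and a prime means $\partial_r$. We assume that $\psi,f,\Phi$ and their first derivatives are bounded on each strip $v_0\le v\le v_1<v_e$, $r\ge r_{\min}>0$.

For $v\le0$ the background is RN, with $\psi=0$, $\Phi=Q_0/r$, mass $M_0>|Q_0|$ and outer horizon $r_0$. The event horizon $r_H(v)>0$ satisfies
\begin{equation}
2\dot r_H=e^{\psi}f,\qquad r_H\to r_0\quad(v\to-\infty).
\label{horizon}
\end{equation}
We never use its global definition. In statements about times $v\le v_1$, any positive solution of (\ref{horizon}) up to $v_1$ may serve as $r_H$.

Let $q$, $E$ and $L\ge0$ be the charge, energy and total angular momentum of a test particle per unit rest mass. Then $L$ is conserved, but $E$ is not. In terms of the four-velocity $u$ we define
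\[
p=u_r=e^{\psi}\frac{dv}{d\tau}>0,\qquad X=-u_v=E-q\Phi,\qquad w=1+\frac{L^2}{r^2}.
\]
The normalization $u^au_a=-1$ gives
\begin{equation}
E=H(v,r,p)=\frac{e^{\psi}}{2}\Big(fp+\frac wp\Big)+q\Phi .
\label{H}
\end{equation}
This is the Hamiltonian of the radial motion with $v$ as time:
\begin{equation}
\frac{dr}{dv}=H_p=\frac{e^{\psi}}{2}\Big(f-\frac{w}{p^2}\Big)\equiv c,\qquad
\frac{dp}{dv}=-H_r,\qquad \frac{dE}{dv}=H_v .
\label{eom}
\end{equation}
Since $c<e^\psi f/2$, a particle can meet $r_H$ only once, and it then crosses transversally inward.

We call a particle \emph{incoming} if it comes from $r=\infty$ at $v=-\infty$ with $E=1$. Throughout we assume $qQ_0<M_0$, so that it is attracted at large distance. For $v\le0$,
\[
r^2\Big(\frac{dr}{d\tau}\Big)^2=r^2(X^2-fw)=2(M_0-qQ_0)r-(1-q^2)Q_0^2-fL^2 .
\]
The critical angular momentum of the initial black hole is therefore
\begin{equation}
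L_*^2=\min_{r>r_0}\frac{2(M_0-qQ_0)r-(1-q^2)Q_0^2}{f(0,r)} .
\label{Lstar}
\end{equation}
The numerator is increasing and equals $(r_0-qQ_0)^2>0$ at $r_0$. Hence the minimum is positive and is attained at some $r_*>r_0$. For $Q_0=0$ we have $L_*=r_*=4M_0$.

The incoming radial orbits with given $q$ and $L$ are time translates of each other at early times. We write them as $r(v;s)$, where $r(v;s)$ depends only on $v-s$ for $v\le0$. For $L<L_*$ we choose the delay $s$ to be the time at which the particle would cross $r_0$ if there were no evaporation. We need three properties of these orbits.

\medskip
(1) \emph{The events that can be reached.} Put $y=e^\psi w/p$. Equations (\ref{eom}) give
\begin{equation}
\frac{d}{dv}(y+2q\Phi)=\Big[\dot\psi+\frac{(e^{2\psi}fw)'}{2e^{\psi}w}\Big]y+2q\dot\Phi+qe^{\psi}f\Phi' .
\label{gronwall}
\end{equation}
This equation is linear in $y$, with bounded coefficients on each strip. Gronwall's inequality bounds $y$, and hence $1/p$ and $|c|$. Then $dp/dv\le C(1+p)$ bounds $p$. So an orbit continues as long as it stays in a strip, and the bounds are uniform for initial values of $p$ near $1$.

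We now apply the standard shooting argument. Fix $L<L_*$ and $0\le v_1<v_e$, and define
\begin{equation}
g(s)=\begin{cases}
T(s)-v_1, & \text{if the orbit crosses $r_H$ at a time }T(s)<v_1,\\
r(v_1;s)-r_H(v_1), & \text{otherwise}.
\end{cases}
\label{g}
\end{equation}
The orbits depend continuously on $s$ and the crossing is transversal. Both expressions tend to zero at an orbit that crosses exactly at $v_1$. Thus $g$ is continuous.

As $s\to-\infty$, the particle reaches a fixed radius below $r_0$ at arbitrarily early times, so $g<0$ by (\ref{horizon}). As $s\to+\infty$, its data at $v=0$ satisfy $r\to\infty$ and $p\to1$. Its speed $|c|$ is uniformly bounded up to $v_1$, so $g\to+\infty$. Therefore $g$ takes every nonnegative value, and we have proved the following.

\begin{lemma}\label{reach}
For every $L<L_*$, every $(v_1,r_1)$ with $0\le v_1<v_e$ and $r_1\ge r_H(v_1)$ is reached by an incoming particle with angular momentum $L$.
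\end{lemma}

For the other two properties we specialize to the Bonnor--Vaidya metric \cite{BV}. Its uncharged case is the usual model of the region near an evaporating horizon \cite{His}. We assume
\begin{equation}
\psi=0,\quad \Phi=\frac{Q(v)}{r},\quad M=M(v)>|Q(v)|,\quad \dot M\le0,\quad \dot r_H\le0,
\label{BV}
\end{equation}
and consider two cases:
\begin{itemize}
\item[(A)] $Q$ is constant. We then put $k=1$.
\item[(B)] $q=0$ and $3|Q\dot Q|\le r_H|\dot M|$. We then put $k=1/2$.
\end{itemize}
The apparent horizon is $r_+=M+\sqrt{M^2-Q^2}$. Since $f=2\dot r_H\le0$ at $r_H$, we have $r_H\le r_+$, and $f\le0$ between them. From $\dot f=2|\dot M|/r+2Q\dot Q/r^2$ we obtain in both cases
\begin{equation}
\frac{dE}{dv}=\frac12\dot f p,\qquad \dot f\ge0,\qquad (r^k\dot f)'\le0\qquad(r\ge r_H).
\label{signs}
\end{equation}
Moreover $\dot f>0$ there when $\dot M\ne0$, and $\dot Q=0$ when $\dot M=0$. In particular $E\ge1$.

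\medskip
(2) \emph{Neighboring orbits.} Let $\delta=\partial/\partial s$ at fixed $v$ and $L$, and put
\[
z=\frac{p}{r^k},\qquad \xi=\delta r,\qquad \zeta=-\delta\ln z .
\]
Along an orbit $d\ln z/dv=N$, where
\begin{align}
N&=-\frac{H_r}{p}-\frac{kc}{r}\nonumber\\
&=-\frac{k}{2r}-\frac{(1-k)M}{r^2}+\frac{(2-k)Q^2}{2r^3}+\frac{k}{2rp^2}+\frac{(2+k)L^2}{2r^3p^2}+\frac{qQ}{r^2p}.
\label{N}
\end{align}
In both cases $(1-k)(2k-1)=0$ and $(1-k)q=0$. Differentiating at fixed $v$ and $z$, we find
\begin{equation}
r\,\partial_rN\big|_z+(1+2k)N=-\frac{k^2}{r}-\frac{(1-k)(2-k)Q^2}{r^3}-\frac{(2+k)L^2}{r^3p^2}<0 .
\label{key}
\end{equation}
Varying (\ref{H}) and the first equation of (\ref{signs}) gives
\begin{equation}
\delta E=-p\,(N\xi+c\,\zeta),\qquad
\frac{d\,\delta E}{dv}=\frac z2\Big[(r^k\dot f)'\xi-r^k\dot f\,\zeta\Big].
\label{dE}
\end{equation}

At early times $\delta=-d/dv$, so $\delta E=0$, $\xi=-c>0$ and $\zeta=N$. At large $r$ we have $N>0$, because $-c/r$ is positive and of order $r^{-3/2}$, while $H_r/p=O(r^{-2})$.

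Follow the orbit as long as $c<0$ and $r\ge r_H$. Suppose that there is a first time at which $\xi$ or $\zeta$ vanishes. Up to that time $\delta E\le0$ by (\ref{signs}) and (\ref{dE}), that is,
\begin{equation}
N\xi+c\,\zeta\ge0 .
\label{cone}
\end{equation}
The two functions cannot vanish together, since they solve a homogeneous linear system. If $\xi=0$ and $\zeta>0$, then (\ref{cone}) contradicts $c<0$. If $\zeta=0$ and $\xi>0$, then $N\ge0$, and (\ref{key}) gives
\[
\frac{d\zeta}{dv}=-\xi\,\partial_rN\big|_z>0 .
\]
This is impossible at the first zero of a positive function. Using (\ref{dE}) and (\ref{cone}) once more, we obtain the following for every $L$.

\begin{lemma}\label{order}
As long as an incoming particle has had $c<0$ and $r\ge r_H$, we have $\xi>0$, $\zeta>0$, $N>0$ and $\delta E\le0$. The function $\delta E$ is nonincreasing, and it is negative once $M<M_0$.
\end{lemma}

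(3) \emph{Turning points.} For $r>r_+$ the effective potential is
\[
V(v,r)=\min_{p>0}H=\frac{qQ}{r}+\sqrt{fw},\qquad \dot V=\frac12\dot f\sqrt{\frac wf}.
\]
By (\ref{signs}), $r_+$ is nonincreasing in $v$, and $\dot V$ is nonnegative and nonincreasing in $r$. At a point with $c=0$ and $r\ge r_H$ we have $f>0$, so $r>r_+$. At such a point
\begin{equation}
E=V,\qquad \delta E=V'\xi,\qquad \frac{dc}{dv}=\frac12\dot f-\frac{w}{p^3}V' .
\label{turn}
\end{equation}

Let $(v_a,r_a)$ be the first such point on an incoming orbit. We claim that $V'(v_a,r_a)<0$. If $M(v_a)<M_0$, this follows from $\delta E<0$ and $\xi\ge0$. If $M(v_a)=M_0$, then $dc/dv\ge0$ gives $V'\le0$. Equality would make the point an equilibrium of the static equations, which cannot be reached in finite time.

Thus $c>0$ just after $v_a$. Suppose that $c$ vanishes next at $(v_b,r_b)$, where $r_b>r_a$. Then $M(v_b)<M_0$, for otherwise the particle would have passed $r_b$ on its way in with the same value of $(dr/d\tau)^2$. Since $dc/dv\le0$ at $v_b$, (\ref{turn}) gives $V'(v_b,r_b)\ge0$. Also $V(v_b,r_b)=E(v_b)>1$, and
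\[
V(v_b,r_a)=E(v_a)+\int_{v_a}^{v_b}\dot V(v,r_a)\,dv>1,\qquad V'(v_b,r_a)\le V'(v_a,r_a)<0 .
\]

Now fix $v=v_b$ and let $\mathcal E=\min\{V(r_a),V(r_b)\}>1$. Since $V\to1$ at infinity, $V-\mathcal E$ has at least three zeros in $[r_a,\infty)$, counted with multiplicity. Indeed, if $V(r_a)\le V(r_b)$, then $r_a$ is a zero, and the number of later zeros is even and nonzero. If $V(r_a)>V(r_b)$, the number is odd, and a single zero would force $V'(r_b)<0$.

These give three zeros $x=1/r\in(0,1/r_+)$ of the polynomial
\[
\Pi(x)=(\mathcal E-qQx)^2-(1-2Mx+Q^2x^2)(1+L^2x^2),\qquad \Pi(0)>0 .
\]
For $L=0$ this is impossible, since the degree is at most two. For $L>0$ there is also a negative zero, because $\Pi\to-\infty$ as $x\to-\infty$. This is too many if $Q=0$, when $\Pi$ is cubic. If $Q\neq0$, then $\Pi(1/r_+)\ge0$ and $\Pi\to-\infty$ as $x\to+\infty$, which gives a fifth zero of a quartic. Hence a particle that has turned keeps moving outward.

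Finally let $L\ge L_*$, so that $V(0,r_*)\ge1$. Suppose that the particle reaches $r_*$ with $c<0$ throughout. Then $p<\sqrt{w/f}$ along the way, so
\[
\frac{dE}{dv}\le\dot V(v,r)\le\dot V(v,r_*) .
\]
On arrival $E\le V(v,r_*)$, whereas $c\ne0$ requires $E>V$. This is a contradiction. Since $c<0$ wherever $f\le0$, and $r_+<r_*$, we have proved the following.

\begin{lemma}\label{noreturn}
An incoming particle that turns outside the horizon has $c>0$ at all later times. An incoming particle at an event with $r_H\le r\le r_+$ has $L<L_*$, and it has had $c<0$ at all times up to that event.
\end{lemma}

\section{CM energy near the horizon}

For particles of rest masses $m_1$ and $m_2$,
\[
E_{CM}^2=m_1^2+m_2^2+2m_1m_2\gamma,\qquad \gamma=-g^{ab}u_{(1)a}u_{(2)b}.
\]
Using $g^{vv}=0$, $g^{vr}=e^{-\psi}$, $g^{rr}=f$ and (\ref{H}), we obtain the exact expression
\begin{equation}
\gamma=\frac12\Big(w_1\frac{p_2}{p_1}+w_2\frac{p_1}{p_2}\Big)-\frac{L_1L_2}{r^2}\cos\chi ,
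\label{gamma}
\end{equation}
where $\chi$ is the angle between the angular momentum vectors $\mathbf L_1$ and $\mathbf L_2$. At $f=0$ we have $p=e^\psi w/(2X)$. Then (\ref{gamma}) is the leading-order formula of \cite{WHF}, provided that the energies are evaluated at the collision.

\medskip
(1) \emph{Lower bound.} By Lemma \ref{reach}, both particles can be brought to the same $(v_1,r_1)$. By spherical symmetry we can rotate their orbits so that they meet with $\chi=\pi$. The arithmetic--geometric mean and Cauchy--Schwarz inequalities then give
\[
\gamma\ge\sqrt{w_1w_2}+\frac{L_1L_2}{r_1^2}\ge1+\frac{2L_1L_2}{r_1^2}.
\]
This proves our first result.

\begin{theorem}\label{lower}
Consider the general background (\ref{metric}), (\ref{horizon}). Let $q_iQ_0<M_0$ and $0\le L_i<L_*(q_i)$ for $i=1,2$. At every event with $0\le v_1<v_e$ and $r_1\ge r_H(v_1)$, two incoming particles with these parameters can collide with
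\begin{equation}
E_{CM}^2\ge(m_1+m_2)^2+\frac{4m_1m_2L_1L_2}{r_1^2}.
\end{equation}
In particular, if $r_H\to0$ as $v\to v_e$, the CM energy is unbounded, both on the horizon and outside it.
\end{theorem}

(2) \emph{Upper bound.} We return to (\ref{BV}), in case (A) or (B), and give both particles the same specific charge $q$. Fix an event $P=(v_1,r_1)$ with $0\le v_1<v_e$ and $r_H(v_1)\le r_1\le r_+(v_1)$. We assume
\begin{equation}
qQ\Big(3+\frac{L_*^2}{r_1^2}\Big)\le2r_1 .
\label{charge}
\end{equation}
This holds automatically for neutral particles and for particles whose charge is opposite to that of the black hole.

By Lemma \ref{noreturn}, only $L<L_*$ can occur at $P$, and Lemma \ref{order} applies to every orbit through $P$. Near such an orbit, $g(s)-[r_1-r_H(v_1)]$ has the sign of $r(v_1;s)-r_1$. Since $\xi>0$, this continuous function passes from negative to positive at each of its zeros. It therefore has only one zero. So for each $L<L_*$ there is exactly one radial orbit through $P$, and by the implicit function theorem it depends smoothly on $\lambda=L^2$.

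To compare these orbits we introduce
\[
\Delta=\partial_\lambda-\frac{\partial_\lambda r}{\xi}\,\partial_s ,
\]
the derivative with respect to $\lambda$ at fixed $v$ and $r$. At $P$ it differentiates along the family of orbits through $P$. Because $\frac{d}{dv}(\partial_\lambda r/\xi)=\Delta c/\xi$, any quantity $F$ along the orbits satisfies
\begin{equation}
\frac{d}{dv}\Delta F=\Delta\frac{dF}{dv}-\frac{\delta F}{\xi}\,\Delta c .
\label{comm}
\end{equation}

Put $h=w/p^2$, so that $c=(f-h)/2$ and $X=p(f+h)/2$. From (\ref{eom}),
\[
\frac{d\ln h}{dv}=f'+\frac{w'}{2w}(f+h)-\frac{2qQ}{r^2}\sqrt{\frac hw}.
\]
We apply (\ref{comm}), using $\Delta c=-\Delta h/2$ and $\Delta(w'/w)=-2/(r^3w^2)$. The result is
\begin{equation}
\frac{d}{dv}\Delta\ln h=a(v)\,\Delta\ln h-\frac{2X-wqQ/r}{r^3w^2p},
\label{Dh}
\end{equation}
where the continuous function $a(v)$ collects all terms proportional to $\Delta\ln h$. Before $P$ we have $E\ge1$ and $r\ge r_1$, so (\ref{charge}) gives
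\[
2X-\frac{wqQ}{r}\ge2-(w+2)\frac{qQ}{r}\ge0 .
\]
At early times $0=\Delta E=1/(2r^2p)+c\,\Delta p$, and hence $\Delta\ln h=X/(r^2wpc)<0$. By (\ref{Dh}), $\Delta h$ stays negative up to $P$. It follows that $\Delta c>0$ and, since $p^2=w/h$, that $\Delta p>0$.

Next we apply (\ref{comm}) to the energy. By Lemma \ref{order},
\[
\frac{d}{dv}\Delta E=\frac12\dot f\,\Delta p-\frac{\delta E}{\xi}\,\Delta c\ge0 ,
\]
so $\Delta E\ge0$. At $P$ we have $f\le0$, and (\ref{H}) gives
\[
\Delta\Big(\frac wp\Big)=2\Delta E-f\,\Delta p\ge0 .
\]

Thus both $p$ and $w/p$ are nondecreasing functions of $L$ at $P$. For $L_1\le L_2$, the ratio $t=p_2/p_1$ lies in $[1,w_2/w_1]$. The convex function $w_1t+w_2/t$ equals $w_1+w_2$ at both ends of this interval. Therefore (\ref{gamma}) gives
\[
\gamma\le\frac{w_1+w_2}{2}-\frac{L_1L_2}{r_1^2}\cos\chi=1+\frac{|\mathbf L_1-\mathbf L_2|^2}{2r_1^2},
\]
with equality when $L_1=L_2$. Taking $\mathbf L_2=-\mathbf L_1$ and $L_1\to L_*$, we arrive at the main result.

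\begin{theorem}\label{exact}
Assume (\ref{BV}), case (A) or (B), and (\ref{charge}). Any two incoming particles of specific charge $q$ that collide at $P$, where $r_H(v_1)\le r_1\le r_+(v_1)$, satisfy $L_1,L_2<L_*$ and
\[
E_{CM}^2\le(m_1+m_2)^2+\frac{m_1m_2}{r_1^2}\,|\mathbf L_1-\mathbf L_2|^2 .
\]
The supremum over all such pairs is
\begin{equation}
\sup E_{CM}^2=(m_1+m_2)^2+\frac{4m_1m_2L_*^2}{r_1^2},
\label{main}
\end{equation}
with $L_*$ given by (\ref{Lstar}). It is not attained.
\end{theorem}

(3) \emph{Examples.} Let $Q$ be constant and let $M(v)>|Q|$ be any nonincreasing function. Trace the outgoing null ray through $(v_1,r_+(v_1))$ backward in time. It stays in the band $r_+(v_1)\le r\le r_+(v)$, because $f\le0$ on the lower edge and $\dot r_+\le0$. It can therefore serve as $r_H$. So, subject to (\ref{charge}), formula (\ref{main}) holds on the apparent horizon at any evaporation rate. For $Q=0$ and equal masses it is (\ref{vaidya}).

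For a black hole that also loses its charge, take $Q=\sigma M$ with constant $\sigma^2<5/9$, and
\[
0\le-\dot M\le\frac{3(5-9\sigma^2)}{250}.
\]
On $r=5M/3$ we have $f/2=-(5-9\sigma^2)/50\le5\dot M/3$. Outgoing rays traced backward from $r_+$ thus stay in $5M/3\le r\le r_+$. So does their monotone limit $r_H$ as the starting time tends to $v_e$. Condition (B) follows, and (\ref{main}) holds during the whole evaporation.

The right side of (\ref{main}) contains only the initial black hole and the collision radius. If we replace $M(v)$ by $M(\epsilon v)$ in (\ref{vaidya}) and compare at equal mass, the supremum is independent of $\epsilon$. Hence the RN value of \cite{WHF} gives the maximal CM energy only while the black hole has changed little. A small evaporation rate is not enough.

\section{Classification of critical particles}

For a stationary black hole, critical particles are classified by the radial potential at the horizon \cite{HK,WHF}. Here the parameter to be tuned is the delay $s$. We assume (\ref{BV}) and case (A) or (B) for all $v<v_e<\infty$, with $M\to0$ as $v\to v_e$. Then $qQ=0$ and $r_H\to0$. Fix $0<L<L_*$.

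\medskip
(1) \emph{Captured particles.} Section 3 shows that exactly one delay $s_L(v_1)$ gives a crossing of $r_H$ at the time $v_1$. By the sign of $g$, smaller delays give an earlier crossing, while particles with larger delays are still outside. Hence $s_L$ is strictly increasing, and we define
\[
s_c=\lim_{v_1\to v_e}s_L(v_1).
\]
No time derivative of the background now appears in (\ref{gronwall}), so the speed bound holds up to $v_e$. Particles with very large $s$ remain far away, and $s_c$ is finite. A particle is captured if and only if $s<s_c$, and its crossing time $T(s)$ tends to $v_e$ as $s\to s_c$.

\medskip
(2) \emph{The critical particle.} The particle with $s=s_c$ stays outside the horizon. It cannot turn, since nearby particles with $s<s_c$ would then turn too, and by Lemma \ref{noreturn} they would not be captured. So its radius decreases to a limit $r_e$.

Suppose that $r_e>0$. Then the equations for $(r,p)$ are uniformly Lipschitz near this orbit up to $v_e$. Nearby orbits stay uniformly close to it and, since $r_H\to0$, they are not captured. This contradicts the definition of $s_c$, so $r_e=0$.

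The critical particle thus follows the shrinking black hole to the end. A partner with the same $m$, $L$ and $s$ and the opposite sense of rotation can meet it at any point of its orbit. By (\ref{gamma}), $E_{CM}=2m\sqrt{1+L^2/r^2}$, which diverges as $v\to v_e$.

\medskip
(3) \emph{The origin of the energy.} For an incoming particle on the apparent horizon, $c=-w/(2p^2)$ and $E=w/(2p)$. The inequality $N>0$ of Lemma \ref{order} gives
\[
\frac12\Big(1-\frac{Q^2}{r_+^2}\Big)=\frac{r_+f'}{2}<\frac{L^2}{r_+^2p^2}+k|c|\le\frac{3w}{2p^2},
\]
and therefore
\[
E^2>\frac1{12}\Big(1-\frac{Q^2}{r_+^2}\Big)\Big(1+\frac{L^2}{r_+^2}\Big).
\]
If $|Q|/M$ stays away from one, this energy grows at least as $L/r_+$. An ansatz with constant $E$ cannot describe these particles. They have $X>0$ and $f'>0$ at the apparent horizon, so they satisfy neither of the conditions $X=0$, $f'=0$ for a direct collision in \cite{WHF}.

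The classes are collected in the table. Its last column refers to a partner as in (2).

\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Class & Parameter region & Orbit & $E_{CM}/2m$\\
\hline\hline
I & $0<L<L_*$, $s<s_c$ & crosses $r_H$ at $T(s)$ & $\sqrt{1+L^2/r_H(T)^2}$\\
\hline
II & $0<L<L_*$, $s=s_c$ & $r_H<r\to0$ & unbounded\\
\hline
III & $0<L<L_*$, $s>s_c$ & never reaches $r_H$ & no horizon collision\\
\hline
IV & $L\ge L_*$ & never reaches $r_+$ & no horizon collision\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

An evaporating black hole can still capture every angular momentum $L<L_*$ that it could capture initially, however small it has become. As a result, complete evaporation gives unbounded CM energy for particles from rest at infinity. The process needs no extremality, multiple scattering or external force. For the Bonnor--Vaidya black holes of Theorem \ref{exact}, the supremum is exactly (\ref{main}) on the event horizon, on the apparent horizon and between them.

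The lower bound holds in the general metric (\ref{metric}). We have not proved the matching upper bound there, or for unequal specific charges, or when (A), (B) and (\ref{charge}) do not apply. All results are for classical test particles, which requires $mE\ll M$; self-gravity is known to limit the stationary process \cite{KNT}. We also expect, without having proved it, that the tuning of $s$ becomes exponentially fine for slow evaporation, because the particle must stay near an unstable orbit for a long time.

\end{document}
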